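\documentclass[12pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[scale=0.8]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ocap}{\operatorname{ocap}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\DD}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
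\newcommand{\II}{\mathbb I}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}

\title{Mean dimension and radius of comparison: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a discrete amenable group $\Gamma$ act freely and minimally on a compact
metrizable space $X$, with the uniform Rokhlin property (URP) and Cuntz
comparison of open sets (COS). A short proof is given of the theorem of
Elliott and Niu that
$$\rc(C(X)\rtimes\Gamma)=\tfrac12\mdim(X,\Gamma),$$
and of its counterpart for simple unital AH algebras with diagonal maps.

Both lower bounds follow from one estimate for Cartesian powers of a cover.
The estimate is proved here from the nilpotence theorem, by simplifying a
method of OpenAI. Neither the torus compression theorem nor a tiling of
$\Gamma$ is used.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

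The radius of comparison records how large a tracial gap must be in order to
force Cuntz subequivalence. Niu bounded it above by half the mean dimension,
first for diagonal AH algebras (\cite[Theorem 6.2]{NiuAH}) and then for
actions with URP and COS (\cite[Theorem 4.8]{Niu}). Obstructions to comparison
from Chern classes go back to Villadsen \cite{Vil}, and Hirshberg and Phillips
\cite{HP} obtained lower bounds in terms of a cohomological variant of mean
dimension. The sharp lower bound for minimal homeomorphisms is due to OpenAI
\cite{OAI-main}. Elliott and Niu \cite{EN} then proved the two theorems below.
Both of these papers rest on the torus compression theorem
\cite[Theorem 1.3]{OAI-top}.

We give a shorter proof, which includes the topology.

\begin{theorem}[Diagonal AH algebras]\label{thm:ah}
Let $(A_i,\phi_i)$ be a unital diagonal AH system in the sense of
Definition~\ref{def:ah}, whose limit $A$ is simple. Then
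\[
 \rc(A)=\tfrac12\mdim(A_i,\phi_i)\qquad\text{in }[0,\infty].
\]
\end{theorem}

\begin{theorem}[Amenable actions]\label{thm:actions}
For every free minimal action with URP of a discrete amenable group $\Gamma$
on a compact metrizable space $X$,
\[
 \rc(C(X)\rtimes\Gamma)\geq\tfrac12\mdim(X,\Gamma)\qquad\text{in }[0,\infty].
\]
Equality holds when the action has COS as well.
\end{theorem}

Torus compression applies to a fixed list of cube-valued maps, called slots,
and it lowers the order of a cover when nearly all of them are in use. Along
an orbit, however, the slots in use move with the point. In \cite{EN} they are
brought to fixed positions by means of two exact tilings, padding and joins.

The main simplification here comes from reversing the comparison. We embed a
trivial bundle \emph{into} the range of a positive matrix function which is
invertible on every idle slot. Idle slots then cancel from the rank count,
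wherever they are. The resulting estimate, Theorem~\ref{thm:frame}, applies
directly to all the slots along a F\o lner set, and the only numerical
parameters in its applications are an integer $p$ and a tolerance $\eps$.

There are two further savings. Covers are encoded by real functions, so that no
cover has to be reconstructed from compressed packets. Also, the cosimplicial
construction behind the filtered-product theorem \cite[Theorem 1.1]{OAI-top}
is replaced by a short induction (Lemma~\ref{lem:powers}).

\begin{remark}[Sources and scope]
The plan of Sections~\ref{sec:compression} and~\ref{sec:frame} is that of
\cite{OAI-top}: pass to a polyhedron, kill a parametrized point class in
complex cobordism by a Chern class argument, reach stable cohomotopy by taking
powers, and destabilize one factor at a time. From \cite{OAI-main,EN} we take
the use of a comparison witness of finite propagation, of a linear map which
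is injective on sparse vectors, and of disjoint translates or repeated
eigenmaps to realize Cartesian powers. No result of these three papers is
assumed.

As in \cite{OAI-top}, the one deep input to the lower bounds is the nilpotence
theorem, in the quantitative form of Theorem~\ref{thm:nil}. As in \cite{EN},
the upper bound under COS is quoted from \cite{Niu}. The upper bound for AH
algebras is proved directly, so as to allow noninjective connecting maps.
\end{remark}

Sections~\ref{sec:conventions}--\ref{sec:frame} contain the topology needed
for both theorems. Part~\ref{part:ah} treats AH algebras and
Part~\ref{part:actions} treats crossed products. The two parts are independent.

\section{Conventions on comparison and covers}\label{sec:conventions}

Traces are tracial states, extended to matrices by the unnormalized trace, and
$d_\tau(b)=\lim_m\tau(b^{1/m})$. A real number $r\geq0$ is a \emph{comparison
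bound} for $A$ if $a\precsim b$ whenever $a,b\in M_\infty(A)_+$ satisfy
$d_\tau(a)+r<d_\tau(b)$ for every trace $\tau$. The radius of comparison
$\rc(A)\in[0,\infty]$ is the infimum of these bounds. For a positive
matrix-valued function, $d_\tau$ is the integral of the rank.

Covers are finite open covers of nonempty compact metrizable spaces. We write
$\DD(\VV)$ for the least order (multiplicity minus one) of an open refinement
of $\VV$. This number is subadditive under joins and does not increase under
pullbacks \cite{LW}. The Cartesian powers of $\VV$ therefore have an
\emph{asymptotic order}
\[
 \DD_\infty(\VV)=\lim_{u\to\infty}\frac{\DD(\VV^{\times u})}{u}.
\]
It does not increase under pullbacks either, and
$\DD_\infty(\VV^{\times u})=u\DD_\infty(\VV)$.

Call a set \emph{$\VV$-small} if it is a finite disjoint union of open sets,
each contained in a member of $\VV$. Smallness passes to open subsets,
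pullbacks and products, and a set which is small for two covers is small for
their join. Splitting the members of a cover into disjoint open pieces does
not raise its order. Hence
\begin{equation}\label{eq:small}
 \DD_\infty(\VV)\leq\DD_\infty(\WW)
 \quad\text{if every member of $\WW$ is $\VV$-small.}
\end{equation}
The next lemma is a form of Ostrand's description of dimension \cite{Ost}.

\begin{lemma}[Coordinates for a cover]\label{lem:coordinates}
Let $\VV$ be a cover of $X$ and let $D>\DD(\VV)$ be an integer. There is a
continuous $h:X\to[0,1]^D$ such that $\max_ih_i=1$ everywhere and every set
$\{h_i>0\}$ is $\VV$-small.
\end{lemma}

\begin{proof}
Take a partition of unity subordinate to a refinement of order less than $D$.
List its values at each point as $\varphi_{(1)}\geq\varphi_{(2)}\geq\cdots$,
continuing with zeros, so that $\varphi_{(D+1)}=0$. The functions
$\varphi_{(i)}-\varphi_{(i+1)}$, $1\leq i\leq D$, are continuous and have no
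common zero. Where the $i$th one is positive, the $i$ largest values are
positive and the set of their indices is locally constant. So this region is
$\VV$-small. Divide the $D$ functions by their pointwise maximum.
\end{proof}

Put $\II=[-1,1]$. A continuous map $f:Y\to\II^D$ defines the cover
\[
 \WW_f=\bigvee_{i=1}^D\bigl\{\{f_i>-1\},\{f_i<1\}\bigr\},
\]
and $\WW_{f\times f'}=\WW_f\times\WW_{f'}$. For $W\in\WW_f$,
\begin{equation}\label{eq:member}
 f_i=1\text{ at some point of }W\quad\Longrightarrow\quad W\subset\{f_i>-1\}.
\end{equation}

\section{Compression of Cartesian powers}\label{sec:compression}

Call $f:Y\to\II^D$ \emph{polyhedral} if $Y$ is a finite complex of convex
cells and $f$ is affine on each cell. Let $\ell(z)$ denote the number of zero
coordinates of $z\in\R^D$. For an integer $m\geq0$ put
\begin{align*}
 O(f)&=\{(y,z)\in Y\times\R^D:\ z_if_i(y)>0\text{ whenever }|f_i(y)|=1\},\\
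 Z_m(f)&=\{(y,z)\in O(f):\ \ell(z)>m\}.
\end{align*}
The set $O(f)$ is open, and $Z_m(f)$ is closed in it. Both are unions of open
cells of $Y\times[-\infty,\infty]^D$, where each interval is subdivided at
$0$. Their one-point compactifications thus form a finite CW pair
$(O(f)^+,Z_m(f)^+)$ of dimension $\dim Y+D$.

Let $c:\R^D\to S^D$ collapse the complement of $(-\frac12,\frac12)^D$ to the
base point, and define
\[
 \theta_f:O(f)^+\longrightarrow S^D,\qquad\theta_f(y,z)=c(f(y)-z).
\]
Then $O(f\times f')=O(f)\times O(f')$ and
$\theta_{f\times f'}=\theta_f\wedge\theta_{f'}$. We write $\Sph$ for the
sphere spectrum and $MU$ for complex cobordism.

\begin{theorem}[Cobordism criterion]\label{thm:criterion}
If $f$ is polyhedral and $\theta_f$ represents zero in
$\widetilde{MU}{}^D(Z_m(f)^+)$, then $\DD_\infty(\WW_f)\leq m$.
\end{theorem}

We first prove this with stable cohomotopy in place of cobordism. Step~1 is
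the usual fibrewise Freudenthal argument; compare \cite{KW}.

\begin{lemma}[Stable criterion]\label{lem:stable}
If $f$ is polyhedral and $\theta_f$ is stably null on $Z_m(f)^+$, then
$\DD_\infty(\WW_f)\leq m$.
\end{lemma}

\begin{proof}
An \emph{$m$-compression} of $f$ is a continuous map $g$ from $Y$ to the
$m$-skeleton of $\II^D$ such that $g_i(y)=f_i(y)$ whenever $|f_i(y)|=1$. In
that case $\WW_g$ refines $\WW_f$ and is pulled back from a polyhedron of
dimension at most $m$, so $\DD(\WW_f)\leq m$.

\emph{Step 1: if $m\geq2$ and $\dim Y\leq2m-2$, then $f$ has an
$m$-compression.}
For a closed cell $\sigma$ of $Y$, let $C_\sigma$ be the $m$-skeleton of the
smallest face of $\II^D$ containing $f(\sigma)$. It is $(m-1)$-connected. We
need a continuous $g$ with $g(\sigma)\subset C_\sigma$ for every $\sigma$.

Let $O_\sigma\subset\R^D$ be the slice of $O(f)\setminus Z_m(f)$ over any
interior point of $\sigma$. Both $C_\sigma$ and $O_\sigma$ increase with
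$\sigma$, and the inclusion $C_\sigma\subset O_\sigma$ is a homotopy
equivalence. Indeed, $O_\sigma$ is a product of open half-lines and a set
$\{z\in\R^{D'}:\ell(z)\leq m\}$. If $m\geq D'$, both spaces are convex. If
$m<D'$, divide $z$ by the $(m+1)$st smallest of the numbers $|z_i|$ and
truncate each coordinate to $\II$. This retracts the last factor onto the
$m$-skeleton of $\II^{D'}$. It preserves all signs, so it is linearly
homotopic to the identity.

Write $Q=\Omega^\infty\Sigma^\infty$. For open $O\subset\R^D$, let
$\Lambda(O)$ be the space of based maps $O^+\to QS^D$, regarded as a subspace
of $\Lambda(\R^D)$. The map
\[
 s:\II^D\to\Lambda(\R^D),\qquad s(x)(z)=c(x-z),
\]
carries $C_\sigma$ into $\Lambda(O_\sigma)$. The pairing
$C_{\sigma+}\wedge O_\sigma^+\to S^D$ so obtained is a Spanier--Whitehead
duality, since on homology it gives, up to sign, Poincar\'e duality
$H_*(C_\sigma)\cong H_*(O_\sigma)\cong H_c^{D-*}(O_\sigma)$. The same holds
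for $\II^D\subset\R^D$. Hence $s$ induces compatible weak equivalences
\[
 Q(C_{\sigma+})\simeq\Lambda(O_\sigma),\qquad
 Q(\II^D_+)\simeq\Lambda(\R^D).
\]
Let $H_\sigma$ be the space of pairs $(x,\omega)$, where $x\in\II^D$ and
$\omega$ is a path in $\Lambda(\R^D)$ from $s(x)$ to a point of
$\Lambda(O_\sigma)$. Constant paths embed $C_\sigma$ in $H_\sigma$, compatibly
with inclusions of cells. By the displayed equivalences, $H_\sigma$ is the
homotopy fibre $QC_\sigma$ of $Q(C_{\sigma+})\to QS^0$, and this embedding is
the stabilization map. By Freudenthal's theorem, the pair
$(H_\sigma,C_\sigma)$ is $(2m-1)$-connected.

By hypothesis and homotopy extension, $\theta_f:O(f)^+\to QS^D$ is homotopic
to a map which is trivial on $Z_m(f)^+$. Over $y\in Y$ this homotopy is a path
$\omega_y$ starting at $s(f(y))$, and $y\mapsto(f(y),\omega_y)$ is a
continuous map carrying each $\sigma$ into $H_\sigma$. Now treat the cells in
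order of dimension. By connectivity, the map on $\sigma$ can be deformed into
$C_\sigma$ inside $H_\sigma$, relative to $\partial\sigma$. This deformation
extends over each larger cell $\sigma'$ inside $H_{\sigma'}$. The final map is
the required $g$.

\emph{Step 2: the general case.}
Put $w=\dim Y+2$. We show by induction that $f^{\times u}$ has a
$(um+w)$-compression, the case $u=0$ being trivial. Let $g$ be such a
compression, put $k=um+w$, and let $\iota:P\to\II^{uD}$ be the inclusion of
the $k$-skeleton. Since $Z_k(\iota)=\varnothing$, the set
$Z_{m+k}(f\times\iota)$ is a closed subset of $Z_m(f)\times O(\iota)$. So
$\theta_f\wedge\theta_\iota$ is stably null on $Z_{m+k}(f\times\iota)^+$.
Moreover $k\geq2$ and $\dim(Y\times P)\leq2k-2$. Step~1 gives an
$(m+k)$-compression $g'$ of $f\times\iota$, and
$g'\circ(\mathrm{id}_Y\times g)$ is an $(m+k)$-compression of
$f^{\times(u+1)}$. Thus $\DD(\WW_f^{\times u})\leq um+w$ for all $u$.
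\end{proof}

A map of spectra is \emph{$MU$-null} if it becomes null after smashing with
$MU$. Let $I$ be the fibre of the unit $\Sph\to MU$. The map $I\to\Sph$ is
$MU$-null, because multiplication splits $MU\to MU\wedge MU$. We use the
nilpotence theorem of Devinatz, Hopkins and Smith \cite{DHS} in the following
form; see \cite[Theorem 3.30]{Mathew} and \cite[Appendix B]{BHS}.

\begin{theorem}[Quantitative nilpotence]\label{thm:nil}
Fix $C\geq0$. For all sufficiently large $j$, if $K$ is a finite spectrum with
cells of dimension at most $Cj$, then every map $K\to\Sph$ which is a
composite of $j$ $MU$-null maps is null.
\end{theorem}

The references state this one prime $q$ at a time: the least $j$ for which
$I^{\wedge j}\wedge\tau_{<k}\Sph_{(q)}\to\tau_{<k}\Sph_{(q)}$ is null is
$o(k)$. A composite of $j$ $MU$-null maps lifts to $I^{\wedge j}$, and
$[K,\Sph_{(q)}]$ injects into $[K,\tau_{<k}\Sph_{(q)}]$ for $k>Cj$. This gives
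the assertion at each fixed prime. Only finitely many primes impose a
condition on $j$. Indeed, at $q$ the composite also lifts to the $j$th smash
power of the fibre of $\Sph_{(q)}\to BP$. That power has no homotopy below
degree $(2q-3)j$, so the lift is null when $2q-3>C$.

\begin{lemma}[Filtered powers]\label{lem:powers}
Let $(E,G)$ be a finite based CW pair, and let $\theta:E\to S^D$ represent
zero in $\widetilde{MU}{}^D(G)$. Let $G^u_j\subset E^{\wedge u}$ be the union
of the products with at least $j$ factors in $G$. For $j\geq1$, the stable map
$\theta^{\wedge u}:\Sigma^{-uD}G^u_j\to\Sph$ is a composite of $j$ $MU$-null
maps.
\end{lemma}

\begin{proof}
Define towers of spectra $\cdots\to F^u_{j+1}\to F^u_j\to\cdots$, indexed by
$j\in\Z$, as follows. Put $F^0_j=\Sph$ for $j\leq0$ and $F^0_j=0$ for $j>0$,
and form the homotopy pushouts of towers
\[
 F^{u+1}_j=(\Sph\wedge F^u_j)\cup_{I\wedge F^u_j}(I\wedge F^u_{j-1}).
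\]
Then $F^u_0=\Sph$. The spaces $G^u_j$ obey the same recursion, with $G\to E$
in place of $I\to\Sph$. By hypothesis, $\theta$ is part of a map of arrows
from $\Sigma^{-D}(G\to E)$ to $(I\to\Sph)$. This induces a map of towers
$\Sigma^{-uD}G^u_\bullet\to F^u_\bullet$, which is $\theta^{\wedge u}$ at
index $0$. It therefore suffices to show that every map $F^u_{j+1}\to F^u_j$
with $j\geq0$ is $MU$-null.

This is clear for $u=0$. A nullhomotopy of $MU\wedge I\to MU$ splits the
pushout, as a tower in $j$:
\[
 MU\wedge F^{u+1}_j\simeq(MU\wedge F^u_j)\vee
 \bigl(MU\wedge I\wedge(F^u_{j-1}/F^u_j)\bigr).
\]
On the first summand the map in question is null by induction. On the second
it is null because $F^u_j/F^u_{j+1}\to F^u_{j-1}/F^u_j$ factors through
$F^u_j/F^u_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Take $(E,G)=(O(f)^+,Z_m(f)^+)$. Fix an integer $R\geq1$ and put $u=Rj$. The
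cells of $\Sigma^{-uD}G^u_j$ have dimension at most $(R\dim Y)j$. By
Lemma~\ref{lem:powers} and Theorem~\ref{thm:nil}, $\theta_f^{\wedge u}$ is
stably null on $G^u_j$ when $j$ is large. Counting zero coordinates shows that
$Z_{um+jD}(f^{\times u})^+\subset G^u_j$. Lemma~\ref{lem:stable}, applied to
$f^{\times u}$, gives $u\DD_\infty(\WW_f)\leq um+jD$. Thus
$\DD_\infty(\WW_f)\leq m+D/R$ for every $R$.
\end{proof}

\section{Frames and the order of a cover}\label{sec:frame}

Fix an integer $p\geq1$ and put $t=2p+1$. The product $S^2\times[0,1]$ embeds
piecewise linearly in $[0,1]\times\II^2$ as a collar of the boundary. By
induction on $p$, there is a compact polyhedron
\[
 L\cong(S^2)^p\times[0,1],\qquad L\subset(-\tfrac12,\tfrac12)^t.
\]
On $L$ consider the direct sum of the rank-one Bott projections of the $p$
spheres. Extend it to a continuous map $B_0:\II^t\to M_{2p}(\C)$, and put
\[
 B=B_0^*B_0+\operatorname{dist}(\,\cdot\,,L)\,1_{2p}.
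\]
Thus $B$ is positive, it equals the given projection of rank $p$ on $L$, and
it is invertible off $L$.

The components $x_\nu\in\II^t$ of a point $x\in(\II^t)^N$ are its
\emph{slots}. A slot is \emph{idle} if it equals $(-1,\ldots,-1)$, and
\emph{active} otherwise. We write $B(x)=\diag(B(x_1),\ldots,B(x_N))$.

\begin{theorem}[Frame estimate]\label{thm:frame}
Let $Y$ be compact metrizable and let $n\geq0$ and $\kappa\geq1$ be integers.
Let $f:Y\to(\II^t)^N$ and $\Psi:Y\to M_{2pN,\kappa}(\C)$ be continuous.
Suppose that, for every $y$, at most $n$ slots of $f(y)$ are active and
$B(f(y))\Psi(y)$ is injective. Then
\[
 \DD_\infty(\WW_f)\leq2pn+N-\frac{\kappa}{2p}.
\]
\end{theorem}

The obvious bound is $tn$. In both applications $2pN-\kappa$ will be about
$(2p-1)n$, so the theorem saves the fixed fraction $1/(2pt)$ of that bound.

\begin{proof}
\emph{Passage to a polyhedron.}
The points with at most $n$ active slots form a subcomplex $P$ of $\II^{tN}$.
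The pairs $(x,\psi)$ with $B(x)\psi$ injective form an open subset of
$P\times M_{2pN,\kappa}(\C)$, which contains the compact image of $(f,\Psi)$.
Some finite subcomplex of a fine cubical subdivision lies between these two
sets. Since $\WW_f$ is pulled back from this subcomplex, we may replace $Y$ by
it, and $f,\Psi$ by the two projections. So assume that $f$ is polyhedral.

Put $m=2pn+\lfloor N-\kappa/(2p)\rfloor$, which is nonnegative because
$\kappa\leq2pN$. By Theorem~\ref{thm:criterion}, it is enough to show that
$\theta_f$ vanishes in the cobordism of $Z_m(f)^+$.

\emph{A vanishing Chern class.}
Consider the compact polyhedron
\[
 T=\{(y,z)\in Y\times(\R^t)^N:\ \ell(z)>m,\ f(y)-z\in L^N\}\subset Z_m(f),
\]
and the map $\pi:T\to L^N$ given by $\pi(y,z)=f(y)-z$. Let $\mathcal H$ be the
range of $B$ over $L^N$, a bundle of rank $pN$.

Let $(y,z)\in T$. If $f_\nu(y)$ is idle, then $z_\nu$ has no zero coordinate.
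Hence $\ell(z)\leq2pn+\#\{\nu:z_\nu=0\}$. Since $\ell(z)>m$, more than
$N-\kappa/(2p)$ of the $z_\nu$ vanish. In other words,
\begin{equation}\label{eq:sparse}
 2p\,\#\{\nu:z_\nu\neq0\}\leq\kappa-1.
\end{equation}
Let $J$ be a $(\kappa-1)\times2pN$ Vandermonde matrix, so that any $\kappa-1$
of its columns are independent. Let $\Psi_\nu$ be the $\nu$th block of $2p$
rows of $\Psi$. Over $T$, define a bundle map
$\C^\kappa\to\pi^*\mathcal H\oplus\C^{\kappa-1}$ by
\[
 \xi\longmapsto\Bigl(B(f(y)-z)\Psi(y)\xi,\ \
 J\bigl(\|z_\nu\|\,\Psi_\nu(y)\xi\bigr)_{\nu=1}^N\Bigr).
\]
Suppose that $\xi$ is sent to zero. By \eqref{eq:sparse}, the second component
gives $\Psi_\nu(y)\xi=0$ whenever $z_\nu\neq0$. The first gives
$B(f_\nu(y))\Psi_\nu(y)\xi=0$ whenever $z_\nu=0$. So $B(f(y))\Psi(y)\xi=0$,
and $\xi=0$.

The bundle map is therefore injective. Its cokernel has rank $pN-1$ and is
stably equivalent to $\pi^*\mathcal H$. The Conner--Floyd Chern classes
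\cite{Adams} are stable and vanish above the rank, so
\[
 c_{pN}(\pi^*\mathcal H)=0\quad\text{in }MU^{2pN}(T).
\]

\emph{The class of $\theta_f$.}
We have $L^N\cong(S^2)^{pN}\times[0,1]^N$. With a suitable orientation, the
composite of collapse maps
\[
 \R^{tN}\longrightarrow L^N/\partial(L^N)\longrightarrow
 (S^2)^{\wedge pN}\wedge S^N=S^{tN}
\]
has degree one. So it is homotopic to $c$ relative to the complement of
$(-\frac12,\frac12)^{tN}$. The first Chern class of the Bott bundle is, up to
sign, the standard generator of $\widetilde{MU}{}^2(S^2)$. The second collapse
thus represents $\pm c_{pN}(\mathcal H)\cdot\gamma$, where
$\gamma\in MU^N(L^N,\partial(L^N))$ comes from the factor $S^N$. It follows
that the class of $\theta_f$ on $Z_m(f)^+$ is the pullback of
\[
 \pm c_{pN}(\pi^*\mathcal H)\cdot\pi^*\gamma=0
 \ \in\ MU^{tN}\bigl(T,\pi^{-1}\partial(L^N)\bigr)
\]
along the collapse of $Z_m(f)^+$ onto the one-point compactification of its
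open subset $T\setminus\pi^{-1}\partial(L^N)$.
\end{proof}

\part{AH algebras with diagonal maps}\label{part:ah}

\section{Diagonal systems and their cover rates}

\begin{definition}[Diagonal AH system]\label{def:ah}
Let $X_i=\bigsqcup_sX_{i,s}$ be a finite disjoint union of nonempty compact
connected metrizable spaces. Let $E_i$ be a Hermitian vector bundle on $X_i$,
of rank $n_{i,s}\geq1$ on $X_{i,s}$, and put $A_i=\operatorname{End}(E_i)$. A
unital system $(A_i,\phi_i)$ is \emph{diagonal} if, for $j\geq i$ and each
$k$, there are a finite list of continuous \emph{eigenmaps}
$\lambda:X_{j,k}\to X_i$ and a unitary identification
\[
 E_j|_{X_{j,k}}\cong\bigoplus_\lambda\lambda^*E_i,
 \qquad\text{under which}\qquad
 \phi_{i,j}(a)|_{X_{j,k}}=\bigoplus_\lambda a\circ\lambda.
\]
These data are given for $j=i+1$ and obtained by composition in general. The
lists may contain repetitions, and the maps $\phi_{i,j}$ need not be injective.
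\end{definition}

Let $m_{i,j}^{s,k}$ count the eigenmaps $X_{j,k}\to X_{i,s}$. A cover $\alpha$
of $X_i$ gives covers $\alpha_{j,k}=\bigvee_\lambda\lambda^{-1}\alpha$ of the
spaces $X_{j,k}$, $j\geq i$. For $l\geq j$, the cover $\alpha_{l,k}$ is a
pullback of a product which has $m_{j,l}^{s,k}$ factors $\alpha_{j,s}$ for
each $s$. Hence
\begin{equation}\label{eq:ah-product}
 \DD(\alpha_{l,k})\leq\sum_s\DD\bigl(\alpha_{j,s}^{\times m_{j,l}^{s,k}}\bigr),
 \qquad\text{while}\qquad n_{l,k}=\sum_sm_{j,l}^{s,k}n_{j,s}.
\end{equation}
In particular, $\max_s\DD(\alpha_{j,s})/n_{j,s}$ is nonincreasing in $j$. Call
its limit $d(\alpha)$. The mean dimension $\mdim(A_i,\phi_i)$ of
\cite[Definition 3.6]{NiuAH} is the supremum of $d(\alpha)$ over all $i$ and
$\alpha$.

\begin{lemma}[Rates and asymptotic orders]\label{lem:ah-rate}
Suppose that $A=\varinjlim A_i$ is simple and $d(\alpha)>0$. Then
$\min_sn_{j,s}\to\infty$, and
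\[
 d(\alpha)\leq\max_s\frac{\DD_\infty(\alpha_{j,s})}{n_{j,s}}\qquad(j\geq i).
\]
\end{lemma}

\begin{proof}
Suppose that infinitely many stages have a summand of rank at most $R$. Point
evaluations give unital homomorphisms from these stages to $M_{R!}(\C)$. Their
limit along a free ultrafilter is a unital homomorphism on $A$, so $A$ is
finite dimensional. The kernel of $C(X_i)\to A$ then consists of the functions
vanishing on some finite set. Choose an $\alpha$-small neighbourhood $U$ of
that set, and a function $h$ in the kernel with $h=1$ off $U$. For large $j$
we have $\|\phi_{i,j}(h)\|<1$, so every eigenmap $X_{j,k}\to X_i$ has range in
$U$. Then $X_{j,k}$ is itself $\alpha_{j,k}$-small, and $\DD(\alpha_{j,k})=0$.
This contradicts $d(\alpha)>0$.

For the inequality, fix $j$ and $\eps>0$. There is a constant $C$ such that
$\DD(\alpha_{j,s}^{\times u})\leq u(\DD_\infty(\alpha_{j,s})+\eps)+C$ for all
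$u\geq0$ and all $s$. Insert this in \eqref{eq:ah-product}, divide by
$n_{l,k}$, and let $l\to\infty$ and then $\eps\to0$.
\end{proof}

\section{The lower bound}

\begin{theorem}\label{thm:ah-lower}
If $A$ is simple and $r$ is a comparison bound for $A$, then
$d(\alpha)\leq2r$ for every cover $\alpha$ of every $X_i$.
\end{theorem}

\begin{proof}
Suppose that $d=d(\alpha)>2r$. Fix $p$ with $(p-1)d/t>r$, where $t=2p+1$, and
let $\eps>0$.

\emph{Coordinates.}
At a stage $j$, let $N_s$ be the least integer with
$tN_s>\max\{\DD(\alpha_{j,s}),dn_{j,s}\}$. Since $\min_sn_{j,s}\to\infty$, we
can fix $j$ so that $tN_s\leq(d+\eps)n_{j,s}$ for all $s$. Apply
Lemma~\ref{lem:coordinates} to $\alpha_{j,s}$ with $D=tN_s$, and put
$f^s=2h-1:X_{j,s}\to(\II^t)^{N_s}$. By \eqref{eq:member}, every member of
$\WW_{f^s}$ is $\alpha_{j,s}$-small.

\emph{Comparison.}
The bundle $E_j\otimes E_j^*$ contains a trivial line, and $E_j^*$ is a
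summand of a trivial bundle. So some multiple $E_j^{\oplus q}$ has an
orthonormal family of $2pN_s$ sections over each $X_{j,s}$. Define
$a,b\in M_q(A_j)_+$ to vanish on the orthogonal complement of these sections,
and to be given on their span by a constant projection of rank $N_s$ and by
$B\circ f^s$, respectively. On $X_{j,s}$,
\[
 \frac{\rank b-\rank a}{n_{j,s}}\geq\frac{(p-1)N_s}{n_{j,s}}
 \geq\frac{(p-1)d}{t}>r.
\]
Hence $a\precsim b$ in the limit. By density and the formula for the norm in
an inductive limit, there are $l\geq j$ and $v\in M_q(A_l)$ with
$\|v^*\phi_{j,l}(b)v-\phi_{j,l}(a)\|<1$.

\emph{The frame.}
Fix $k$. Let $f:X_{l,k}\to(\II^t)^N$ list the maps $f^s\circ\lambda$, for all
$s$ and all eigenmaps $\lambda:X_{l,k}\to X_{j,s}$. Then
$tN\leq(d+\eps)n_{l,k}$, and the members of $\WW_f$ are $\alpha_{l,k}$-small.
The pulled-back sections span a trivial subbundle of $E_l^{\oplus q}$ of rank
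$2pN$. On it, $\phi_{j,l}(a)$ is a constant projection of rank $N$ and
$\phi_{j,l}(b)=B\circ f$, and both vanish on its complement. Compress $v$ to
this subbundle and restrict it to the range of $\phi_{j,l}(a)$. This gives
$\Psi:X_{l,k}\to M_{2pN,N}(\C)$ with $\|\Psi^*(B\circ f)\Psi-1\|<1$. By
\eqref{eq:small} and Theorem~\ref{thm:frame} with $n=\kappa=N$,
\[
 \DD_\infty(\alpha_{l,k})\leq\Bigl(t-\frac1{2p}\Bigr)N
 \leq\Bigl(1-\frac1{2pt}\Bigr)(d+\eps)\,n_{l,k}.
\]
Lemma~\ref{lem:ah-rate} now gives $d\leq(1-\frac1{2pt})(d+\eps)$, which is
false for small $\eps$.
\end{proof}

\section{The upper bound and equality}

The idea of approximating over a nerve is from \cite{NiuAH}. We use Toms's
estimate $\rc(C(\Omega))\leq\frac12\dim\Omega$ for compact metrizable $\Omega$
(\cite[Corollary 5.2]{Toms}). We also use the standard fact that, for positive
$x,y$ and $\eta\geq0$,
\begin{equation}\label{eq:cut}
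 \|x-y\|\leq\delta\quad\Longrightarrow\quad
 (x-\eta-\delta)_+\precsim(y-\eta)_+.
\end{equation}
To see it, multiply $x-\eta-\delta\leq(y-\eta)_+$ on both sides by
$(x-\eta-\delta)_+$.

\begin{lemma}\label{lem:ah-upper}
Every real number $r>\frac12\mdim(A_i,\phi_i)$ is a comparison bound for $A$.
\end{lemma}

\begin{proof}
Let $a,b\in M_q(A)_+$ satisfy $d_\tau(a)+r<d_\tau(b)$ for all $\tau$, and let
$\eps>0$. Let $e_\eta$ be the function which is $0$ on $[0,\eta]$, is $1$ on
$[2\eta,\infty)$, and is linear in between. Compactness of the trace space
gives $0<\delta<\eps$ such that
\begin{equation}\label{eq:gap}
 \tau(e_\eps(a))+r<\tau(e_{3\delta}(b))\qquad\text{for all }\tau.
\end{equation}
Choose $a_i,b_i\in M_q(A_i)_+$ whose images are within $\delta$ of $a,b$ and
still satisfy \eqref{eq:gap}. For all large $j$, their images $a_j,b_j$ at
stage $j$ satisfy \eqref{eq:gap} for every trace of $A_j$. Otherwise a limit
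of offending traces would be an offending trace of $A$.

Embed $E_i^{\oplus q}$ in a trivial bundle, so that $a_i,b_i$ become matrix
functions. Choose a cover $\alpha$ of $X_i$ on whose members they vary by less
than $\delta$. Take $j$ so large that also $\DD(\alpha_{j,k})<2rn_{j,k}$ for
all $k$. On $X_{j,k}$, the matrix functions
$a_j=\bigoplus_\lambda a_i\circ\lambda$ and
$b_j=\bigoplus_\lambda b_i\circ\lambda$ vary by less than $\delta$ on the
members of $\alpha_{j,k}$.

A partition of unity for a refinement of $\alpha_{j,k}$ of least order defines
a map $\psi$ from $X_{j,k}$ onto a compact subset $\Omega$ of the nerve, with
$\dim\Omega<2rn_{j,k}$. Linear interpolation of sample values gives positive
matrix functions $\tilde a,\tilde b$ on $\Omega$ such that
$\tilde a\circ\psi$ and $\tilde b\circ\psi$ are within $\delta$ of $a_j$ and
$b_j$. Comparing eigenvalues at $x\in X_{j,k}$, we get
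\[
 \rank(\tilde a(\psi x)-3\eps)_++rn_{j,k}
 \leq\Tr e_\eps(a_j(x))+rn_{j,k}
 <\Tr e_{3\delta}(b_j(x))
 \leq\rank(\tilde b(\psi x)-2\delta)_+.
\]
Toms's estimate yields $(\tilde a-3\eps)_+\precsim(\tilde b-2\delta)_+$. By
\eqref{eq:cut}, $(a_j-4\eps)_+\precsim(b_j-\delta)_+$ as matrix functions on
each $X_{j,k}$, and hence in the corner $M_q(A_j)$. Applying \eqref{eq:cut}
twice more in the limit gives $(a-5\eps)_+\precsim b$. As $\eps$ was
arbitrary, $a\precsim b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ah}]
In Theorem~\ref{thm:ah-lower}, take the supremum over covers and the infimum
over comparison bounds. This gives $\mdim(A_i,\phi_i)\leq2\rc(A)$ in
$[0,\infty]$. Lemma~\ref{lem:ah-upper} gives the opposite inequality.
\end{proof}

\part{Crossed products by amenable groups}\label{part:actions}

\section{Orbit covers, URP, and COS}

A nonempty finite set $F\subset\Gamma$ is \emph{$(K,\eps)$-invariant} if
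$|KF\setminus F|<\eps|F|$. Limits over $F$ are taken as $F$ becomes more and
more invariant. If $\Gamma$ is infinite, this forces $|F|\to\infty$. For a
cover $\UU$ of $X$ and a subset $E\subset X$, put
$\UU^F=\bigvee_{g\in F}g^{-1}\UU$ and
\[
 d(\UU)=\lim_F\frac{\DD(\UU^F)}{|F|},\qquad
 \ocap(E)=\lim_F\max_{x\in X}\frac{\#\{g\in F:gx\in E\}}{|F|}.
\]
These limits exist and are finite by the Ornstein--Weiss lemma, and
$\mdim(X,\Gamma)=\sup_\UU d(\UU)$; see \cite{LW}.

The next two properties come from \cite{Niu}. The action has \emph{URP} if,
for every finite $K\subset\Gamma$ and $\eps>0$, there are closed sets
$V_1,\ldots,V_l\subset X$ and $(K,\eps)$-invariant shapes $S_1,\ldots,S_l$
such that the levels $sV_i$, $s\in S_i$, are pairwise disjoint and
$\ocap(X\setminus\bigcup_iS_iV_i)<\eps$.

It has \emph{COS} if there are $\lambda\in(0,1]$ and $k\geq1$ with the
following property: $h_1\precsim h_2^{\oplus k}$ over $C(X)\rtimes\Gamma$
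whenever $h_1,h_2\in C(X)_+$ satisfy $\mu\{h_1>0\}<\lambda\mu\{h_2>0\}$ for
all invariant probability measures $\mu$.

\begin{lemma}[Rates and asymptotic orders]\label{lem:orbit-rate}
Let $\Gamma$ be infinite and $\eps>0$. Then
$\DD_\infty(\UU^F)\geq(d(\UU)-\eps)|F|$ for all sufficiently invariant $F$.
\end{lemma}

\begin{proof}
For each $u$, choose disjoint right translates $Fc_1,\ldots,Fc_u$. Their union
$F_u$ is $(K,\delta)$-invariant whenever $F$ is. The cover $\UU^{F_u}$ is the
pullback of $(\UU^F)^{\times u}$ along $x\mapsto(c_1x,\ldots,c_ux)$. So, if
$F$ is sufficiently invariant, then
$\DD((\UU^F)^{\times u})\geq\DD(\UU^{F_u})\geq(d(\UU)-\eps)u|F|$ for every $u$.
\end{proof}

\section{The bound for a single cover}

\begin{theorem}\label{thm:cover}
Suppose that $\Gamma$ is infinite and the action has URP. If $r$ is a
comparison bound for $A=C(X)\rtimes\Gamma$, then $d(\UU)\leq2r$ for every
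cover $\UU$ of $X$.
\end{theorem}

\begin{proof}
Suppose that $d=d(\UU)>2r$. Fix $p$ with $(p-1)d/t>r$, where $t=2p+1$, and let
$\eps>0$.

\emph{Coordinates.}
For a shape $S_i$, let $N_i$ denote the least integer with
\[
 tN_i>\max\{\DD(\UU^{S_i}),d|S_i|\}.
\]
Put $S_0=\{e\}$. By URP, choose bases $V_i$ and shapes $S_i$, $1\leq i\leq l$,
such that
\[
 tN_i\leq(d+\eps)|S_i|\quad(i\geq1),\qquad tN_0\ocap(W_0)<\eps,
\]
where $W_0$ is the open set $X\setminus\bigcup_{i\geq1}S_iV_i$. For $i\geq1$,
enlarge the compact sets $V_i$ to open sets $W_i$ whose levels are still
pairwise disjoint. The open sets $sW_i$, for $0\leq i\leq l$ and $s\in S_i$,
cover $X$. By compactness there are continuous functions $\chi_i:X\to[0,1]$,
with compact supports $C_i\subset W_i$, such that the sets $s\{\chi_i=1\}$
also cover $X$.

Apply Lemma~\ref{lem:coordinates} to $\UU^{S_i}$ with $D=tN_i$, and put
$f^i=2\chi_ih-1:X\to(\II^t)^{N_i}$. Off $C_i$, all slots of $f^i$ are idle.
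Put $M=\sum_{i=0}^lN_i$.

\emph{Comparison.}
Choose continuous functions $\rho_i:X\to[0,1]$ equal to $0$ on $C_i$ and to
$1$ off $W_i$. In $M_{2pM}(C(X))$ define
\[
 a=\bigoplus_{i=0}^l\diag(1,\rho_i1_{2p-1})^{\oplus N_i},\qquad
 b=\bigoplus_{i=0}^lB\circ f^i.
\]
On $C_i$, the $i$th summand of $a$ has rank $N_i$ and that of $b$ has rank at
least $pN_i$. Off $C_i$, the $i$th summand of $b$ is invertible. A trace
$\tau$ of $A$ restricts to an invariant probability measure $\mu$, and the
sets $S_iC_i$ cover $X$. Therefore
\[
 d_\tau(b)-d_\tau(a)\geq(p-1)\sum_iN_i\mu(C_i)
 \geq\frac{(p-1)d}{t}\sum_i|S_i|\mu(C_i)\geq\frac{(p-1)d}{t}>r.
\]
So $a\precsim b$. Choose a finite sum $v=\sum_{k\in K}v_ku_k$, with
$v_k\in M_{2pM}(C(X))$ and $u_k$ the canonical unitaries, such that
\[
 \|v^*bv-a\|<\tfrac12.
\]
Enlarge $K$ so that it contains every $S_i^{-1}$. In particular $e\in K$.

\emph{The window.}
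For a finite set $F\subset\Gamma$, put
\[
 f(x)=\bigl(f^i(gx)\bigr)_{g\in KF,\ 0\leq i\leq l},\qquad
 n=\max_{x\in X}\sum_{i=0}^lN_i\,\#\{g\in KF:gx\in W_i\}.
\]
The map $f$ has $N=M|KF|$ slots, and at most $n$ of them are active at any
point. For fixed $x$, the sets $S_ig$ with $i\geq1$ and $gx\in W_i$ are
pairwise disjoint, because the levels $sW_i$ are. Hence
\[
 tn\leq(d+\eps)\Bigl|\bigcup_{i\geq1}S_iKF\Bigr|
 +tN_0\max_{x\in X}\#\{g\in KF:gx\in W_0\}.
\]
Fix $F$ so invariant that Lemma~\ref{lem:orbit-rate} applies and
\begin{equation}\label{eq:window}
 tn\leq(d+3\eps)|F|,\qquad M|KF\setminus F|\leq\eps|F|,\qquad
 \kappa:=2pM|F|-(2p-1)n\geq1.
\end{equation}
The last condition can be met because $n\leq M|KF|$.

Every member $W$ of $\WW_f$ is $\UU^F$-small. To check this, take $x\in W$ and
$g\in F$. Choose $i$ and $s\in S_i$ with $\chi_i(s^{-1}gx)=1$, and put
$g'=s^{-1}g\in KF$. Some coordinate of $f^i(g'x)$ equals $1$. By
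\eqref{eq:member}, $W$ is small for $(g')^{-1}\UU^{S_i}=\UU^{S_ig'}$, which
refines $g^{-1}\UU$. This holds for each $g\in F$, so $W$ is small for the
join $\UU^F$.

\emph{The frame.}
For $x\in X$, represent $M_{2pM}(A)$ on $\ell^2(\Gamma,\C^{2pM})$ by
\[
 (\pi_x(\varphi)\eta)(g)=\varphi(gx)\eta(g),\qquad
 (\pi_x(u_k)\eta)(g)=\eta(k^{-1}g),
\]
where $\varphi\in M_{2pM}(C(X))$. Then $\pi_x(v)$ maps $\ell^2(F,\C^{2pM})$
into $\ell^2(KF,\C^{2pM})=\C^{2pN}$, continuously in $x$. On the latter space,
$\pi_x(b)=B(f(x))$.

Let $\Delta(x)$ be the restriction of $\pi_x((a-\frac12)_+)$ to
$\ell^2(F,\C^{2pM})$. This diagonal matrix has at most $(2p-1)n$ zeros on its
diagonal, and so at least $\kappa$ nonzero entries. Let $J$ be a
$2pM|F|\times\kappa$ Vandermonde matrix, so that any $\kappa$ of its rows are
independent. Put
\[
 \Psi(x)=\pi_x(v)\Delta(x)J\in M_{2pN,\kappa}(\C).
\]
If $0\neq\xi\in\C^\kappa$, then $\eta=\Delta(x)J\xi$ is nonzero and
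$\langle\pi_x(a)\eta,\eta\rangle\geq\frac12\|\eta\|^2$. Consequently
\[
 \langle B(f(x))\Psi(x)\xi,\Psi(x)\xi\rangle
 =\langle\pi_x(v^*bv)\eta,\eta\rangle>0,
\]
and $B(f(x))\Psi(x)$ is injective. Lemma~\ref{lem:orbit-rate},
\eqref{eq:small} and Theorem~\ref{thm:frame} now give
\[
 (d-\eps)|F|\leq\DD_\infty(\UU^F)\leq\DD_\infty(\WW_f)
 \leq2pn+N-\frac\kappa{2p}
 =\Bigl(1-\frac1{2pt}\Bigr)tn+M|KF\setminus F|.
\]
By \eqref{eq:window}, $d-\eps\leq(1-\frac1{2pt})(d+3\eps)+\eps$. Since $d>0$
and $p$ was fixed before $\eps$, this is false for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:actions}]
If $\Gamma$ is finite, then $X$ is a single free orbit. The crossed product is
then a matrix algebra, and both sides vanish. If $\Gamma$ is infinite, take
the supremum over $\UU$ and the infimum over $r$ in Theorem~\ref{thm:cover}.
This gives $\mdim(X,\Gamma)\leq2\rc(C(X)\rtimes\Gamma)$ in $[0,\infty]$.
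Finally, \cite[Theorem 4.8]{Niu} states that
$\rc(C(X)\rtimes\Gamma)\leq\frac12\mdim(X,\Gamma)$ for free minimal actions
with URP and COS.
\end{proof}

\begin{remark}[Role of the hypotheses]
For infinite $\Gamma$, the proof of the lower bound uses only URP. Freeness,
minimality and COS are needed only in order to quote the upper bound.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Adams}
J.~F. Adams, \emph{Stable homotopy and generalised homology}, University of
Chicago Press, 1974.

\bibitem{BHS}
R.~Burklund, J.~Hahn and A.~Senger, \emph{On the boundaries of highly
connected, almost closed manifolds}, Acta Math. \textbf{231} (2023), 205--344.

\bibitem{DHS}
E.~S. Devinatz, M.~J. Hopkins and J.~H. Smith, \emph{Nilpotence and stable
homotopy theory I}, Ann. of Math. (2) \textbf{128} (1988), 207--241.

\bibitem{EN}
G.~A. Elliott and Z.~Niu, \emph{Mean dimension and radius of comparison},
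arXiv:2610.11143, 2026.

\bibitem{HP}
I.~Hirshberg and N.~C. Phillips, \emph{Radius of comparison and mean
cohomological independence dimension}, Adv. Math. \textbf{406} (2022), 108563.

\bibitem{KW}
J.~R. Klein and E.~B. Williams, \emph{Homotopical intersection theory I},
Geom. Topol. \textbf{11} (2007), 939--977.

\bibitem{LW}
E.~Lindenstrauss and B.~Weiss, \emph{Mean topological dimension}, Israel J.
Math. \textbf{115} (2000), 1--24.

\bibitem{Mathew}
A.~Mathew, \emph{Examples of descent up to nilpotence}, in: Geometric and
topological aspects of the representation theory of finite groups, Springer
Proc. Math. Stat. \textbf{242}, 2018, 269--311; arXiv:1701.01528.

\bibitem{NiuAH}
Z.~Niu, \emph{Mean dimension and AH-algebras with diagonal maps}, J. Funct.
Anal. \textbf{266} (2014), 4938--4994.

\bibitem{Niu}
Z.~Niu, \emph{Comparison radius and mean topological dimension: Rokhlin
property, comparison of open sets, and subhomogeneous C*-algebras}, J. Anal.
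Math. \textbf{146} (2022), 595--672.

\bibitem{OAI-top}
OpenAI, \emph{Filtered products and boundary-preserving compression in complex
cobordism}, preprint, September 25, 2026, \url{https://github.com/openai/math}.

\bibitem{OAI-main}
OpenAI, \emph{Radius of comparison equals half the mean dimension}, preprint,
September 25, 2026, \url{https://github.com/openai/math}.

\bibitem{Ost}
P.~A. Ostrand, \emph{Dimension of metric spaces and Hilbert's problem 13},
Bull. Amer. Math. Soc. \textbf{71} (1965), 619--622.

\bibitem{Toms}
A.~S. Toms, \emph{Comparison theory and smooth minimal C*-dynamics}, Comm.
Math. Phys. \textbf{289} (2009), 401--433.

\bibitem{Vil}
J.~Villadsen, \emph{Simple C*-algebras with perforation}, J. Funct. Anal.
\textbf{154} (1998), 110--116.

\end{thebibliography}

\end{document}
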